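\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Arrow diagram formulas for all rational Vassiliev knot invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\footnotesize
We prove that every rational Vassiliev knot invariant of order $n$ has an unsigned arrow diagram formula with at most $n$ arrows: each configuration of crossings is counted with the product of its signs. This strengthens Goussarov's theorem over $\QQ$. As an application, additive invariants are given by connected arrow diagrams, and we determine which of them have a homogeneous formula.
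\end{abstract}

\tableofcontents

\section{Introduction}

The linking number of two curves is the sum of the signs of the crossings where the first passes over the second. M.~Polyak and O.~Viro \cite{PV} found similar expressions for knot invariants of low order: one counts the configurations of crossings of a prescribed shape, each with the product of its signs. M.~Goussarov then proved that every Vassiliev invariant can be computed by counting configurations \cite{GPV}. His theorem, however, concerns a wider class of expressions, where the weight of a configuration is an arbitrary function of its signs. We call these \textit{Gauss diagram formulas}, and keep the name \textit{arrow diagram formula} for those where the weight is a constant times the product of the signs.

The narrower class is the one that generalizes the degree of the Gauss map (see \cite{PV2} and Remark~\ref{rem:degree}). Arrow diagram formulas are known for the invariants of orders $2$ and $3$ \cite{PV} and for all coefficients of the Conway polynomial \cite{CKR}, and unsigned diagrams remain a usual format for explicit computations \cite{Zhang}. On the other hand, the formulas of \cite{CP} for the HOMFLYPT polynomial prescribe the signs of some arrows. So does the product of two arrow diagram formulas, because a crossing used by both factors contributes the square of its sign. As far as we know, whether this can always be avoided has remained open.

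We show that it can, without increasing the number of arrows. The framework is the following.
\begin{itemize}
\item Diagrams are classical and have a base point, as in Goussarov's theorem. Planarity is used in an essential way, and we claim no invariance for virtual knots.
\item Coefficients are rational. Over $\ZZ$ the statement is false (Remark~\ref{rem:integers}).
\end{itemize}

The proof starts from a refinement of Goussarov's theorem, which is multiplicative and controls the degree in the signs. Squares of signs are then removed one at a time, using the fact that two cycles in the plane have intersection number zero. This fails exactly for configurations that are themselves planar. The obstruction they leave vanishes because a flype does not change the knot.

\section{Structures on Gauss diagrams of long knots}

All proofs are gathered in Section~\ref{sec:proofs}. For a family of numbers $(x_c)$ and a set $Y$ of indices, we write $x_Y=\prod_{c\in Y}x_c$.

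\subsection{Chord, arrow and Gauss diagrams}

A \textit{chord diagram} is a finite set of disjoint pairs $p_c<q_c$ of real numbers, up to increasing homeomorphisms of $\RR$. We set $I_c=(p_c,q_c)$. Two chords \textit{cross} if their ends alternate. This defines the \textit{crossing graph}, to which the words \textit{connected}, \textit{component} and \textit{degree} of a chord refer. A component of minimal span lies in an interval that contains no end of any other chord.

An \textit{arrow diagram} is a chord diagram with oriented chords. We put $\delta_c=1$ if $c$ points from $p_c$ to $q_c$, and $\delta_c=-1$ otherwise. A \textit{Gauss diagram} $D=(A,\eps)$ is an arrow diagram $A$ with signs $\eps_c=\pm1$. For an arrow diagram $A$ and a Gauss diagram $D$, let
$$\langle A,D\rangle=\sum_{Y}\eps_Y,$$
where $Y$ runs over the sets of arrows of $D$ that form a copy of $A$.

A diagram of a long knot has a Gauss diagram, with arrows pointing from overpasses to underpasses. Such a Gauss diagram $D$ is \textit{classical}, and $K(D)$ denotes the corresponding oriented knot. Reversing all signs gives a classical diagram $\overline D$ of the mirror image. An \textit{arrow diagram formula} for a knot invariant $v$ is a finite sum
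$$v(K(D))=\sum_A a_A\langle A,D\rangle,\qquad a_A\in\QQ,$$
valid for all classical $D$.

The \textit{planar sign} of an arrow is $s_c=\delta_c\eps_c$. If $D$ is classical, with underlying plane curve $\gamma$, then $s_c$ is the orientation of the frame $(\gamma'(p_c),\gamma'(q_c))$. A chord diagram with signs $(A,s)$ that comes in this way from a generic long plane curve is \textit{realizable}. We call $A$ realizable if some $(A,s)$ is.

\subsection{Expansions}

Let $\mathcal K$ be the $\QQ$-algebra spanned by oriented knots, with the connected sum as product. Let $\mathcal K_j$ be the span of the singular knots with $j$ double points, each double point standing for its positive resolution minus its negative one. Fix $n$, and set $R=\mathcal K/\mathcal K_{n+1}$. Let $R_j$ be the image of $\mathcal K_j$, so that $R_iR_j\subset R_{i+j}$. Rational Vassiliev invariants of order at most $n$ are the linear forms on $R$.

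For an arrow diagram $A$ and $x\in\{-1,0,1\}^A$, let $(A,x)$ be the Gauss diagram in which the arrow $c$ has sign $x_c$, or is deleted if $x_c=0$.

\begin{definition}
An \textit{expansion} is a map $\rho$ from the set of all Gauss diagrams to $R$ such that:
\begin{itemize}
\item[(E1)] $\rho(D)=K(D)$ if $D$ is classical;
\item[(E2)] $\rho(D)$ is the product of the values of $\rho$ on the components of $D$;
\item[(E3)] for every $A$, the map $x\mapsto\rho(A,x)$ is given by a polynomial whose monomials of degree $j$ have coefficients in $R_j$, for all $j$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:expansion}
Expansions exist.
\end{theorem}

By M\"obius inversion there is a unique function $w$ such that
\begin{equation}\label{eq:mobius}
\rho(D)=\sum_{D'\subset D}w(D').
\end{equation}
It also satisfies (E2). We write $w(A,\eps)=\eps_A\,g_A(\eps)$ with $g_A$ multilinear. After reduction by $x_c^3=x_c$, the term $w(A,\cdot)$ collects those monomials of $\rho(A,\cdot)$ that involve every variable. Hence (E3) gives:
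\begin{equation}\label{eq:weight}
\text{the monomials of degree $e$ in $g_A$ have coefficients in $R_{|A|+e}$.}
\end{equation}
In particular $w$ vanishes beyond $n$ arrows, which is Goussarov's theorem over $\QQ$. Our goal is an expansion for which every $g_A$ is constant.

\subsection{Intersection forms}

Let $(A,s)$ be a chord diagram with signs. Close the line into a circle and identify the two ends of each chord. The signs give cyclic orders at the vertices of the resulting graph, hence a cellular embedding in a closed oriented surface $\Sigma(A,s)$. The diagram $(A,s)$ is realizable if and only if this surface is a sphere \cite{Carter}.

Let $\chi_a$ be the indicator function of $I_a$, with value $1/2$ at $p_a$ and $q_a$. Let $Z(A)$ be the group generated by the constant $1$ and the $\chi_a$, $a\in A$. Reading a function as a system of multiplicities on the edges identifies $Z(A)$ with the first homology of the graph. The intersection number of two cycles in $\Sigma(A,s)$ is
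\begin{equation}\label{eq:iota}
\iota_{A,s}(\varphi,\psi)=\sum_{c\in A}s_c\bigl(\varphi(p_c)\psi(q_c)-\varphi(q_c)\psi(p_c)\bigr);
\end{equation}
compare \cite{CE,Turaev}. Indeed, near the vertex $c$ the cycle $\varphi$ is $\varphi(p_c)$ times the first branch, plus $\varphi(q_c)$ times the second, plus a multiple of the flow that alternately enters and leaves the vertex. The last flow is in the kernel of the local intersection form.

For a Gauss diagram $D$ we write $\iota_D$ for the form given by its planar signs. It vanishes when $D$ is classical.

Let $E(A)$ be the $\QQ$-span of the linear forms $s\mapsto\iota_{A,s}(\varphi,\psi)$. If $A$ is an arrow diagram, we regard them as linear forms in $\eps$.

\begin{lemma}\label{lem:rigid}
Let $A$ be a connected chord diagram. If $A$ is not realizable, then $E(A)$ contains all linear forms. Otherwise $A$ has exactly two realizable sign vectors $\pm s^0$, and $E(A)$ is the annihilator of $s^0$.
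\end{lemma}

\begin{lemma}\label{lem:division}
Let $A$ be a connected arrow diagram, and let $g(\eps)$ be a polynomial of degree at most $e$ with coefficients in a $\QQ$-vector space $V$. If $A$ is realizable, assume that $g$ has the same value at the two classical sign vectors. Then on $\{\pm1\}^A$ one has
$$g=\alpha+\sum_\nu h_\nu\ell_\nu,$$
where $\alpha\in V$, $\ell_\nu\in E(A)$, and the $h_\nu$ are polynomials of degree at most $e-1$ with coefficients in $V$.
\end{lemma}

\subsection{Deleting one chord}

The next lemma follows from the classical parity conditions of Gauss and Rosenstiehl \cite{Rosenstiehl}.

\begin{lemma}\label{lem:card}
Let $A$ be connected and realizable, with at least two chords, and let $c\in A$. Then $A\setminus c$ is connected and not realizable. Its chords of odd degree are exactly those that cross $c$.
\end{lemma}

Thus $B=A\setminus c$ determines the crossing graph of $A$. It need not determine $A$, but the ambiguity is only a flype.

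\begin{lemma}\label{lem:flype}
Let $A=B\cup c$ and $A'=B\cup c'$ be connected, with $B\neq\emptyset$, and with realizable sign vectors $s$ and $s'$. Put
$$P=\{a\in B: p_a\in I_c\,\triangle\, I_{c'}\}.$$
After replacing $s'$ by $-s'$ if necessary, $s'_a=-s_a$ for $a\in P$ and $s'_a=s_a$ for $a\in B\setminus P$. Two Gauss diagrams over $(A,s)$ and $(A',s')$ that have the same signs $\eps$, with $c$ identified to $c'$, represent the same knot.
\end{lemma}

\begin{lemma}\label{lem:identity}
There is a rational function $\theta(B,Y')$ of a chord diagram $B$ and a subset $Y'\subset B$ with the following property. If $(A,s)$ is connected and realizable with at least two chords, and $Y\subset A$ has odd cardinality, then
$$s_Y=\sum_{c\in Y}s_c\,\theta(A\setminus c,Y\setminus c).$$
\end{lemma}

Here ``rational'' only means $\QQ$-valued. These lemmas give the statement that removes the obstruction in the main theorem.

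\begin{proposition}\label{prop:decks}
Let $m\geq2$, and let $\xi$ be a linear combination of connected classical Gauss diagrams with $m$ arrows. Assume that $\langle A,\xi\rangle=0$ for every $A$ with $m$ or $m-1$ arrows. Then $\langle A,\xi\rangle=0$ for every $A$, and $K(\xi)=0$ in $\mathcal K$.
\end{proposition}

\section{Main results}

\subsection{A universal arrow diagram formula}

\begin{theorem}[Main Theorem]\label{thm:main}
There are elements $w(A)\in R_{|A|}$, indexed by arrow diagrams and multiplicative over components, such that
$$K(D)=\sum_{|A|\leq n}w(A)\,\langle A,D\rangle\quad\text{in }R$$
for every classical Gauss diagram $D$. In particular, every rational Vassiliev invariant of order at most $n$ has an arrow diagram formula with at most $n$ arrows.
\end{theorem}

The number of arrows is optimal, since an invariant given by a Gauss diagram formula with at most $n-1$ arrows has order at most $n-1$ \cite{GPV}.

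\begin{remark}\label{rem:degree}
An arrow diagram $A$ with $k$ arrows and a parametrized long knot define a map $\{t_1<\dots<t_{2k}\}\to(S^2)^k$, which records the directions of the $k$ secants prescribed by $A$. Up to a sign depending on conventions, $\langle A,D\rangle$ is the algebraic number of preimages of the point at which all $k$ directions are downward. So every rational Vassiliev invariant is a linear combination of such numbers.
\end{remark}

\begin{remark}\label{rem:integers}
An arrow diagram formula with integer coefficients takes congruent values modulo $2$ on $D$ and $\overline D$. Let $v_3$ be the integer invariant of order $3$ with values $\pm1$ on the two trefoils. Then $v_3(v_3-1)/2$ is an integer Vassiliev invariant with values $0$ and $1$ on them, so it has no such formula.
\end{remark}

\subsection{Application to additive invariants}

An invariant that is additive under connected sum vanishes on $1$ and on $R_1R_1$. Therefore Theorem~\ref{thm:main} gives immediately:

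\begin{corollary}\label{cor:connected}
Every additive rational Vassiliev invariant of order at most $n$ has an arrow diagram formula made of connected diagrams with at most $n$ arrows.
\end{corollary}

A formula is \textit{homogeneous of degree $n$} if all its diagrams have exactly $n$ arrows. There are two evident obstructions to homogeneity, and for additive invariants there are no others.

\begin{theorem}\label{thm:homogeneous}
Let $v$ be an additive rational Vassiliev invariant of order at most $n$. The following are equivalent:
\begin{enumerate}
\item $v$ has a homogeneous arrow diagram formula of degree $n$.
\item $v$ is multiplied by $(-1)^n$ under mirror image, and vanishes on all knots with crossing number less than $n$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}.]
As in \cite{GPV}, we expand a knot into singular knots that are descending away from their double points. We then describe these singular knots by words in free groups, in the spirit of Artin's combing of braids and of Milnor's algorithm for longitudes \cite{Milnor}. The words make sense for every Gauss diagram.

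\medskip\noindent
\textit{1. Combs.} Call \textit{level $t$} the plane $\RR^2\times\{-t\}$, so that $t$ increases downwards. An arc is \textit{monotone} if it is transverse to the levels. Let $S$ be a chord diagram with $k$ chords. A \textit{comb} on $S$ consists of:
\begin{itemize}
\item a monotone line $L$, straight at both ends, and a parallel $\lambda$ of $L$, which we may push as close to $L$ as we wish;
\item disjoint monotone arcs $\alpha_i$, $i\in S$, from $L(p_i)$ to $L(q_i)$, otherwise disjoint from $L$. They leave $L$ on the side opposite to $\lambda$ and come back on the side of $\lambda$.
\end{itemize}
Let $M_i$ be the complement, in the levels $t\leq q_i$, of $L$ and of the arcs $\alpha_j$ with $q_j>q_i$. Its base point is high up on $\lambda$. The \textit{loop of $\alpha_i$} is the following element of $\pi_1(M_i)$: go down $\lambda$ to level $q_i$, up $\alpha_i$ to level $p_i$, along half a positive meridian to $\lambda$, and up $\lambda$.

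The points $p_j$, where $j\in S$ and $p_j<q_i<q_j$, are the \textit{cuts} for $i$. They divide $(-\infty,q_i]$ into intervals. Let $F_i$ be the free group with one generator for each interval, and let $b(t)$ be the generator of the interval containing $t$. Send $b(t)$ to the positive meridian of $L$ at level $t$, joined to the base point along $\lambda$. This defines a homomorphism $F_i\to\pi_1(M_i)$. A comb has \textit{type} $Y=(Y_i)\in\prod F_i$ if the loop of each $\alpha_i$ is the image of $Y_i$.

We claim that for every $Y$ there is a comb of type $Y$, unique up to level-preserving isotopy. When one goes down through a cut, a puncture of the horizontal slice of $M_i$ splits in two, and no puncture ever disappears. Hence a downward flow identifies $M_i$ with a subset of $\Pi\times(-\infty,q_i]$ whose slices increase with $t$, where $\Pi$ is the slice at level $q_i$. In particular $\pi_1(M_i)=\pi_1(\Pi)$.

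For existence, start with any comb. In a thin slab just above level $q_i$, let $\alpha_i$ run around a loop in $\Pi$. This multiplies its loop by an arbitrary element of $\pi_1(M_i)$. It changes no space $M_j$ and no other loop.

For uniqueness, first make the lines, the parallels and the germs of the arcs at $L$ agree. Then treat the arcs by decreasing $q_i$. When the previous arcs agree, the two arcs $\alpha_i$ are homotopic in $M_i$ relative to their ends. View them as paths in $\Pi$ parametrized by $t$. Since the slices increase, a path can be delayed without leaving $M_i$. So both paths can be made stationary until a slab just above $q_i$, where the slices are all of $\Pi$. There the homotopy is realized through monotone arcs. Extend it to a level-preserving ambient isotopy, fixed near $L$ and near the previous arcs. This does not change the type, and the claim follows.

\medskip\noindent
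\textit{2. Fingers.} Replace a short piece of $L$ at $L(q_i)$ by a thin finger that follows $\alpha_i$, and whose tip passes transversally through $L$ at $L(p_i)$. Doing this for all $i$ gives a singular long knot with $k$ double points. One resolution of the double point $i$ lets the finger retract. Let $\eps_i$ be the sign of the other one. Let $l_i$ be the linking number of the link obtained by smoothing the double point $i$ and retracting all other fingers.

A half twist of the finger reverses $\eps_i$. A full twist changes $l_i$ by $\pm1$, according to its handedness. Thus the finger along $\alpha_i$ is determined by $(\eps_i,l_i)$, and all values occur. We obtain a well-defined element
$$\Phi_S(Y,\eps,l)\in R_k .$$

\medskip\noindent
\textit{3. Definition of $\rho$.} Let $D$ be any Gauss diagram, $S$ a set of its arrows with $\delta=-1$, and $i\in S$. For the arrows $c$ of $D$ with $q_c\leq q_i$, define $y_c,z_c\in F_i$ by induction on $q_c$:
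\begin{equation}\label{eq:words}
y_c=z_{e_r}\cdots z_{e_1},\qquad z_c=b(q_c)^{-s_c}\,y_c\,b(p_c)^{s_c}\,y_c^{-1}.
\end{equation}
Here $q_{e_1}<\dots<q_{e_r}$ are the right ends of arrows of $D$ that lie in $I_c$. Put
$$Y_i=y_i\,b(p_i)^{(1+s_i)/2},\qquad l_i=\sum_{e:\ p_e<p_i<q_e<q_i}s_e,$$
and finally
$$\rho(D)=\sum_S\eps_S\,\Phi_S(Y,\eps,l).$$

\medskip\noindent
\textit{4. Property (E1).} Let $D$ be classical, with plane curve $\gamma$. Let $D_S$ be the singular knot over $\gamma$ that has double points at $S$ and $\delta=1$ at all other crossings. A crossing with $\delta=-1$ equals the changed crossing plus $\eps$ times the double point. Hence $K(D)=\sum_S\eps_SD_S$.

The knot $D_S$ is obtained from the line $L(t)=(\gamma(t),-t)$ by fingers along the vertical segments $\alpha_i$ over the crossings of $S$. Their signs are the $\eps_i$. Counting the crossings where the rest of $L$ passes over $L(I_i)$ shows that their linking numbers are the $l_i$. Let $\lambda$ run on top of $L$, except that it turns $-s_e$ times around $L$ just after each $q_e$. It remains to see that this comb has type $Y$.

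Fix $i$. Let $g(t)\in\pi_1(M_i)$ be the loop that follows $\lambda$ to $\lambda(t)$, goes vertically up, and returns to the base point above all crossings. Outside the turns of $\lambda$, it changes only when $t$ passes some $q_e$. There it is multiplied on the right by the $s_e$-th power of the Wirtinger generator $g(p_e)^{-1}b(p_e)g(p_e)$. The turns then multiply it on the left by $b(q_e)^{-s_e}$. By induction, (\ref{eq:words}) gives
$$y_e=g(q_e^-)\,g(p_e)^{-1},\qquad g(q_e^+)=z_e\,g(q_e^-).$$
So $y_i$ goes down $\lambda$, up $\alpha_i$, and around $L$ to $\lambda(p_i)$ on the side from which the lower branch arrives. This half meridian is positive if $s_i=-1$ and negative if $s_i=1$. In both cases the loop of $\alpha_i$ is $Y_i$.

\medskip\noindent
\textit{5. Property (E2).} It is enough to treat $D=D_1\cup D_2$, where $D_2$ lies in an interval $J$ that contains no end of $D_1$. Write $S=S_1\cup S_2$ accordingly. Each $l_i$ involves only the component of $i$.

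If $i\in S_1$, no cut lies in $J$. Then (\ref{eq:words}) gives $y_e=z_e=1$ for the arrows of $D_2$ that occur, so $Y_i$ is the word computed in $D_1$. If $i\in S_2$, the computation of $Y_i$ involves only arrows of $D_2$ and generators $b(t)$ with $t\in J$, so $Y_i$ is the word computed in $D_2$.

Therefore a comb of type $Y$ is obtained by inserting the comb of $(D_2,S_2)$ in a thin tube around $L(J)$ in the comb of $(D_1,S_1)$. By uniqueness, $\Phi_S=\Phi_{S_1}\Phi_{S_2}$. Summing over $S$ gives (E2).

\medskip\noindent
\textit{6. Property (E3).} Fix $S$ and a comb of type $(1,\dots,1)$. Equip it with fingers such that the two choices of $\eps_i$ differ only near the tip. Fix a horizontal loop for each generator of each $F_i$. Given $(Y,t)$ in the group $G=\prod F_i\times\ZZ^S$, insert the letters of $Y_i$ in disjoint slabs as in Step~1, carrying the finger along by translation. Insert also $t_i$ full twists in a separate slab. Call the result
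$$\Psi(Y,t,\eps)=\sum_{J\subset S}\Psi_J(Y,t)\,\eps_J .$$

Extend $\Psi_J$ linearly to $\QQ[G]$, and let $\mathcal I$ be the augmentation ideal. The space $\mathcal I^e$ is spanned by products $g_0(g_1-1)\cdots(g_e-1)$, where $g_1,\dots,g_e$ are generators. The value of $\Psi_J$ on such a product is a multiple of an alternating sum over $e+|J|$ modifications of a singular knot, made in disjoint slabs. Each modification is a sequence of crossing changes. Hence
\begin{equation}\label{eq:filtration}
\Psi_J(\mathcal I^e)\subset R_{k+e+|J|}.
\end{equation}

When the other fingers are retracted, the finger $i$ depends on $Y_i$ only through its exponent sum. For the words of Step~3 this sum is $(1-\eps_i)/2$. So, with the right handedness for the twists,
$$\Phi_S(Y,\eps,l)=\Psi(Y,t,\eps)\quad\text{for}\quad t_i=l_i+\kappa_i(\eps_i),$$
where $\kappa_i$ is a fixed function on $\{\pm1\}$, necessarily affine.

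Now let $D=(A,x)$. Setting $s_e=0$ in Step~3 has the same effect as deleting $e$, and the term of $S$ carries the factor $x_S$. Send the generators of $G$ to exponentials of indeterminates, which commute when they come from different factors. This identifies $\QQ[G]/\mathcal I^{n+1}$ with a truncated power series algebra, and $\mathcal I^e$ with the series of order at least $e$. All exponents in Step~3, and all $t_i$, are affine in $x$. Thus in the series of $(Y,t)$ the coefficients of degree $e$ are polynomials of degree at most $e$ in $x$. Together with (\ref{eq:filtration}), this proves (E3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}.]
Realizable sign vectors are common zeros of $E(A)$. Conversely, let $s\neq0$ be a rational common zero, scaled to be a primitive integer vector. If $a$ and $b$ cross, then $\iota_{A,s}(\chi_a,\chi_b)$ is $(\pm s_a\pm s_b)/2$ plus an integer. So $s_a\equiv s_b$ modulo $2$. By connectedness all entries of $s$ are odd. In particular no nonzero solution has a zero entry, and the solutions form a line.

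Let $s^0\in\{\pm1\}^A$ be congruent to $s$ modulo $4$. On the generators of $Z(A)$ the coefficients in (\ref{eq:iota}) lie in $\frac12\ZZ$, so all values of $\iota_{A,s^0}$ are even. But $Z(A)$ maps onto $H_1(\Sigma(A,s^0))$, where the intersection form is unimodular. Hence this surface is a sphere. So $s^0$ is realizable, and it spans the line of solutions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:division}.]
If $A$ is not realizable, every variable lies in $E(A)$, and we take $\alpha=g(0)$. Otherwise fix an arrow $a$. For every $c$, one of the forms $\eps_c\pm\eps_a$ lies in $E(A)$. Division by these forms, with quotients of degree at most $e-1$, leaves a polynomial in $\eps_a$. On $\{\pm1\}^A$ it equals $\alpha+\beta\eps_a$. Evaluating at the two classical sign vectors gives $\beta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:card}.]
In a realizable diagram, $\iota(1,\chi_a)=0$ shows that every chord has even degree. This gives the last assertion, and shows that $A\setminus c$ is not realizable.

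Let $a$ and $b$ be chords that do not cross. If $I_a$ and $I_b$ are disjoint, use $\iota(\chi_a,\chi_b)=0$. If $I_b\subset I_a$, use $\iota(1-\chi_a,\chi_b)=0$. In both cases, $a$ and $b$ have an even number of common neighbours. If $A\setminus c$ were disconnected, two neighbours of $c$ in different components would have exactly one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flype}.]
We work with closed curves on the sphere. Turning a whole knot diagram over changes $s$ to $-s$ and preserves $\eps$. So by Lemma~\ref{lem:rigid} it is enough to construct one realization of $A'$ with the required properties.

Let $\Delta=I_c\,\triangle\, I_{c'}$. In the circle, both $\Delta$ and its complement consist of two arcs. By Lemma~\ref{lem:card}, a chord of $B$ crosses $c$ if and only if it crosses $c'$. So its ends are both in $\Delta$ or both outside. If $P$ or $B\setminus P$ is empty, then $A$ and $A'$ differ at most by moving an end of $c$ across the base point, and the statement is clear.

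Otherwise, since $B$ is connected, a chord of $P$ crosses a chord of $B\setminus P$. The first joins the two arcs of $\Delta$, and the second joins the two complementary arcs. Shorten these four arcs slightly. The images of $\Delta$ and of its complement are then disjoint connected subsets of the sphere. They are joined to each other by two short arcs, at the ends of $c'$. Each of them is joined to the crossing $c$ by two short arcs.

The rest of the curve being connected in both cases, the two subsets lie in disjoint discs whose boundaries meet the curve in four points. The diagram is thus a necklace of two tangles and one crossing. Perform the flype that turns over the tangle $P$. It removes $c$, creates a crossing of the same sign at $c'$, and reverses the arrows of $P$ while keeping their signs $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identity}.]
We use splits of graphs, in the sense of Cunningham \cite{Cunningham}. By Lemma~\ref{lem:card}, the crossing graph of $A$ has at least three vertices and no cut vertex. For $X\subset A$, let $r(X)$ be the rank modulo $2$ of the adjacency matrix between $X$ and $A\setminus X$. Then $r(X)=r(A\setminus X)$, and $r(X)\geq1$ unless $X$ is $\emptyset$ or $A$. Moreover \cite{OS}
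$$r(X\cap X')+r(X\cup X')\leq r(X)+r(X').$$

Two chords are \textit{twins} if every other chord crosses both or neither. This is an equivalence relation. In a class, either all chords cross each other or none do. A \textit{separation at $c$} is a partition $A\setminus c=P\sqcup P'$ with $r(P)\leq1$ and $r(P')\leq1$. The partition $(P,B\setminus P)$ of Lemma~\ref{lem:flype} is a separation at $c$, because the ends of each part fill two arcs of the circle.

\medskip\noindent
\textit{1. Let $(P,P')$ be a separation at $c$ and $(Q,Q')$ a separation at $a$, with $a\in P$ and $c\in Q'$. If $a$ and $c$ are not twins, then $Q\subset P$.}

Suppose that $Q\cap P'\neq\emptyset$. Put $Z=P\cap Q'$ and $W=A\setminus(Z\cup\{a,c\})$, so that $W\neq\emptyset$. Apply the inequality above to $X=P$ or $P\cup c$, and to $X'=Q'$ or $Q'\cup a$. In all four cases the union is $A\setminus(Q\cap P')$. It follows that $Z$, $Z\cup a$, $Z\cup c$ and $W$ have rank at most $1$.

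If $Z=\emptyset$, both $a$ and $c$ have neighbours in $W$, so they are twins. Otherwise contract $Z$ and $W$ to vertices $z$ and $u$. Since $r(Z)\leq1$, if both $a$ and $c$ have neighbours in $Z$, then they have the same ones. The same holds for $W$. As they are not twins, we may assume by symmetry that $z$ is adjacent to $a$ and not to $c$. Since $a$ is not a cut vertex, $u$ is adjacent to $z$ and to $c$. Now $r(Z\cup c)\leq1$ forces $a$ and $c$ to be adjacent. Then $r(Z\cup a)\geq2$, a contradiction.

As a consequence, a twin class not containing $c$ lies on one side of every separation at $c$. Indeed, if $a\in P$ has a twin $b$, apply the statement with $Q=\{b\}$.

\medskip\noindent
\textit{2. Good classes.} Let $|Y|$ be odd. A twin class $T$ is \textit{odd} if $|Y\cap T|$ is odd. It is \textit{good} if moreover $|(Y\setminus T)\cap P|$ is even for every separation $(P,P')$ at a chord of $T$.

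Suppose that no class is good. Choose an odd class $T$, a chord $c\in T$ and a separation $(P,P')$ at $c$ with $|(Y\setminus T)\cap P|$ odd, in such a way that $|P|$ is minimal. Then $P$ contains an odd class $T'\neq T$. Let $(Q,Q')$ be a separation at some $a\in T'$ showing that $T'$ is not good. Since $|Y\setminus T'|$ is even, both sides meet $Y\setminus T'$ in an odd set. So we may name them in such a way that $c\in Q'$. By Step~1, $Q\subset P\setminus a$, which contradicts minimality.

So the number $N$ of good classes is positive. Goodness depends only on the crossing graph and on $Y$.

\medskip\noindent
\textit{3. The function $\theta$.} Let $c\in Y$ have class $T$, and let $\nu(c)$ be the number of $a\in Y\cap T$ with $p_a\in I_c$. Put
$$\theta(A\setminus c,Y\setminus c)=\frac{(-1)^{\nu(c)}}{N}\,s_{Y\setminus c}\quad\text{if $T$ is good},$$
and $\theta=0$ in all other cases.

We check that this depends only on $(A\setminus c,Y\setminus c)$. That pair determines the crossing graph of $A$ and the subset $Y$. Changing $s$ to $-s$ has no effect, since $|Y\setminus c|$ is even. If $c$ is replaced by $c'$ as in Lemma~\ref{lem:flype}, then $s_{Y\setminus c}$ is multiplied by $(-1)^{|Y\cap P|}$, and $(-1)^{\nu(c)}$ by $(-1)^{|Y\cap T\cap P|}$. These two signs agree when $T$ is good.

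It remains to show that $\sum_{c\in Y\cap T}(-1)^{\nu(c)}=1$ for an odd class $T$. Let $j=|Y\cap T|$. If these $j$ chords cross each other, number them by their left ends. Then $\nu(c_i)=j-i$. Otherwise they all cross one other chord, and can be numbered so that $c_i$ separates $c_1,\dots,c_{i-1}$ from $c_{i+1},\dots,c_j$ in the circle. Then $\nu(c_i)$ is $i-1$ or $j-i$. In both cases $\nu(c_i)\equiv i-1$ modulo $2$, and the sum is $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decks}.]
We first change bases. Let $(A,s)$ be a connected realizable chord diagram with $m$ chords, and let $D(A,s,\eps)$ be the Gauss diagram over it with signs $\eps$. For a set $S\subset A$ of \textit{marked} chords, put
$$[A,s,S]=2^{-m}\sum_\eps\eps_S\,D(A,s,\eps).$$
These elements form a basis of the space that contains $\xi$.

In the pairing $\langle\,,\rangle$, an arrow of prescribed direction contributes $(\eps_c\pm s_c)/2$. So the functions $\langle B,\cdot\rangle$ with a given number of arrows have the same span as the counts of marked chord diagrams in which a marked chord contributes $\eps_c$ and an unmarked one $s_c$. The values of these counts with $m-j$ chords are recorded by the linear map
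$$\partial_j[A,s,S]=s_{A\setminus S}\sum_{Y\subset A\setminus S,\ |Y|=j}s_Y\cdot(A\setminus Y,S),$$
which takes values in the span of marked chord diagrams. The hypothesis says that $\partial_0\xi=\partial_1\xi=0$.

If $j$ is even, $s_Y$ depends only on $A$ and $Y$ by Lemma~\ref{lem:rigid}. So $\partial_j$ factors through $\partial_0$. If $j$ is odd, Lemma~\ref{lem:identity} shows that $\partial_j$ is $\partial_1$ followed by
$$(B,S)\longmapsto\sum_{Y'\subset B\setminus S,\ |Y'|=j-1}\theta(B,Y')\cdot(B\setminus Y',S).$$
Hence $\partial_j\xi=0$ for all $j$, which is the first assertion.

Consider the equivalence relation on basis elements generated by having the same marked diagram $(A,S)$, or having a common marked diagram $(A\setminus c,S)$ with $c\notin S$. The function $K$ is constant on each class, by Lemma~\ref{lem:flype} and because turning a diagram over preserves the knot.

Under $\partial_0$ and $\partial_1$, distinct classes have images with disjoint supports. So the part $\xi_C$ of $\xi$ in a class $C$ satisfies the hypothesis. Let $u$ be the number of unmarked chords in $C$. By the first assertion $\partial_u\xi_C=0$. But $\partial_u$ sends each basis element of $C$ to a single diagram with coefficient $1$. Thus the coefficients of $\xi_C$ add up to zero, and $K(\xi_C)=0$.
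\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
We show by induction on $d\leq n$ that there is an expansion for which every $g_A$ is constant modulo $R_{d+1}$. For $d=n$ this gives the theorem, with $w(A)=g_A$. For $d=0$ any expansion will do, by (\ref{eq:weight}).

Let $d\geq1$, and let $\rho$ be an expansion for which every $g_A$ is constant modulo $R_d$. By (\ref{eq:weight}), modulo $R_{d+1}$ the nonconstant part of $g_A$ has degree at most $d-|A|$ and coefficients in $V=R_d/R_{d+1}$.

\medskip\noindent
\textit{1. Elementary modifications.} Let $A$ be a connected arrow diagram, and let $\varphi,\psi\in Z(A)$. Let $h$ be a polynomial in the signs of $A$, of degree at most $d-|A|-1$, with coefficients in $R_d$. Define
\begin{equation}\label{eq:relation}
f(D)=\sum_{A\subset D}\eps_A\,h(\eps)\,\iota_D(\varphi,\psi),
\end{equation}
where the sum runs over the copies of $A$ in $D$.

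The function $f$ vanishes on classical diagrams. An arrow outside the copy of $A$ that crosses none of its arrows contributes zero to $\iota_D(\varphi,\psi)$. So $f$ is additive over components. Finally $f$ is polynomial of degree at most $d$, with coefficients in $R_d$. It follows that $\rho\exp(f)$ is again an expansion.

Since $\rho\equiv1$ modulo $R_1$, the new expansion is $\rho+f$ modulo $R_{d+1}$. Thus, modulo $R_{d+1}$, we may add $h\ell$ to $g_A$ for any $\ell\in E(A)$. The only other coefficients affected are those of diagrams with $|A|+1$ arrows.

From now on all equalities are modulo $R_{d+1}$. We make the $g_A$ constant by induction on $m=|A|$. For $m=1$ they vanish by (E1). For $m\geq d$ they are constant by (\ref{eq:weight}). So let $2\leq m\leq d-1$, and assume that $g_A$ is constant whenever $|A|<m$.

\medskip\noindent
\textit{2. The planar obstruction.} Let $D$ be connected and classical, with $m$ arrows. By (E1) and (\ref{eq:mobius}),
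\begin{equation}\label{eq:top}
w(D)=K(D)-\sum_{|A|<m}g_A\langle A,D\rangle .
\end{equation}
By Proposition~\ref{prop:decks}, this function of $D$ vanishes on the common kernel of the $\langle A,\cdot\rangle$ with $|A|=m$ or $m-1$. So it is a linear combination of them. Since $\langle A,\overline D\rangle=(-1)^{|A|}\langle A,D\rangle$, we get
\begin{equation}\label{eq:odd}
\tfrac12\bigl(w(D)-(-1)^mw(\overline D)\bigr)=\sum_{|B|=m-1}u_B\langle B,D\rangle
\end{equation}
for some $u_B\in R/R_{d+1}$ independent of $D$. The left side lies in $V$. Applying a linear projection onto $V$, we may take $u_B\in V$.

We keep only those $B$ that occur in some such $D$. By Lemma~\ref{lem:card} they are connected and not realizable. So $\eps_b\in E(B)$ for any arrow $b$ of $B$, by Lemma~\ref{lem:rigid}. Apply Step~1 to $B$ with $h=u_B\eps_b$ and $\ell=\eps_b$. This is allowed because $1\leq d-m$, and it adds the constant $u_B$ to $g_B$.

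After these modifications the induction hypothesis still holds. By (\ref{eq:top}), $w(D)$ has decreased by $\sum_Bu_B\langle B,D\rangle$, so the left side of (\ref{eq:odd}) is now zero. In other words, for every connected realizable $A$ with $m$ arrows, $g_A$ has the same value at the two classical sign vectors.

\medskip\noindent
\textit{3. Conclusion.} Let $A$ be connected, with $m$ arrows. Lemma~\ref{lem:division} now applies to the nonconstant part of $g_A$, with $e=d-m$. So Step~1 makes $g_A$ constant, without affecting any other diagram with at most $m$ arrows. If $A$ is not connected, $g_A$ is the product of the coefficients of its components, which are constant. This completes both inductions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}.]
The first condition clearly implies the second. Assume the second, and consider formulas
$$v(K(D))=\sum_{(A,\eps)\subset D}\eps_A\,g_A(\eps)$$
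of the following kind: $g_A=0$ unless $A$ is connected, and the monomials of $g_A$ have degree at most $n-|A|$ and congruent to $n-|A|$ modulo $2$. Such a formula is obtained from Corollary~\ref{cor:connected} by keeping the diagrams with $|A|\equiv n$. This is legitimate by the mirror condition.

Let $A$ have the least number $m$ of arrows among the diagrams with $g_A\neq0$, and suppose that $m<n$. If $A$ is realizable, then $g_A$ vanishes at the two classical sign vectors, because $v$ vanishes on the corresponding knots. So Lemma~\ref{lem:division} applies with $\alpha=0$. If $A$ is not realizable, the constant term $\alpha$ can be nonzero only when $n-m\geq2$, and then $\alpha=(\alpha\eps_c)\eps_c$ with $\eps_c\in E(A)$.

In both cases $g_A=\sum h_\nu\ell_\nu$ with $\deg h_\nu\leq n-m-1$. We may keep only those monomials of the $h_\nu$ whose degree is congruent to $n-m-1$. Subtract the corresponding functions (\ref{eq:relation}), which vanish on classical diagrams. This removes $g_A$ and changes only coefficients of connected diagrams with $m+1$ arrows. The formula remains of the same kind.

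After finitely many steps only diagrams with $n$ arrows are left, and their coefficients $g_A$ are constant.
\end{proof}

\end{document}
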